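\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Settling a problem on arithmetic progression intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use weighted counting to show that, for large $N$, the largest family of subsets of $[N]$ in which any two sets meet in a non-empty arithmetic progression has $\binom N2+\lfloor\frac{N-1}{4}\rfloor+1$ members, and that every largest family has a common point. This answers Erd\H{o}s Problem \#272 for all large $N$.
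\end{abstract}

\section{Introduction}

How many subsets of $[N]=\{1,\ldots,N\}$ can one choose so that any two of them meet in a non-empty arithmetic progression? The first two guesses at the answer were both wrong. A third construction, found by Szab\'o in 1999, has not been beaten. We prove that it is optimal for all large $N$.

Wagner~\cite{wagner} observed that such questions are integer programs, with a variable for each set and a constraint for each forbidden pair of sets. Wagner gave small instances to a solver and read off counterexamples. Here the conjectured answer is correct, and our counting argument can be read on the dual side, as strengthening the constraints and adding them up with suitable weights. All weights are written down by hand, and no step relies on a computer.
\begin{itemize}
\item In Section~\ref{sec:basics} we set up the program and give examples of the inequalities we use.
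\item Section~\ref{sec:results} contains the results.
\begin{itemize}
\item In~\ref{sub:history} we describe earlier work and state our two theorems.
\item In~\ref{sub:star} we go through Yang's bound for families with a common point.
\item In~\ref{sub:irregular} we show that few members are large without being progressions.
\item In~\ref{sub:centre} we find, in any nearly optimal family, a point that only very large members can avoid.
\item In~\ref{sub:avoid} we show that no member of an optimal family avoids this point.
\end{itemize}
\end{itemize}

\section{Basics and examples of valid inequalities}\label{sec:basics}

A \emph{progression} is a non-empty finite arithmetic progression of integers. Sets with one or two elements count as progressions. A non-empty set that is not a progression is \emph{irregular}. A family $\F$ of non-empty subsets of $[N]$ is \emph{admissible} if any two distinct members meet in a progression. The largest size $t(N)$ of an admissible family is the value of the following program in 0-1 variables:
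\begin{equation*}
\begin{matrix}
\text{Maximize} & \sum_{\varnothing\ne A\subseteq[N]}x_A\\[2pt]
\text{Subject to} & x_A+x_B & \le & 1 & \text{whenever $A\neq B$ and $A\cap B$ is not a progression.}
\end{matrix}
\end{equation*}
The linear relaxation is of no use as it stands, since it allows $x_A=1/2$ for all $A$. We therefore need stronger constraints. From now on $\F$ is an admissible family, and a \emph{member} is a member of $\F$.

\subsection{Example: clique constraints}
Let $\hull{Y}$ be the smallest progression containing $Y$. Say that $A$ \emph{owns} $Y$ if $Y\subseteq A$ but $\hull Y\not\subseteq A$. If two members both contain $Y$, then they both contain $\hull Y$. Hence
\begin{equation}\label{eq:own}
\text{a set owned by a member is contained in no other member.}
\end{equation}
In particular $\sum_{A\text{ owns }Y}x_A\le1$ is valid for every $Y$. Triples of this kind go back to Simonovits and S\'os~\cite{ss}.

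Let $c\in A$. A \emph{$c$-pair of $A$} is a pair $\{u,v\}\subseteq A\setminus\{c\}$ such that $A$ owns $\{c,u,v\}$. We write $p_c(A)$ for the number of $c$-pairs of $A$. By~\eqref{eq:own}, distinct members have no $c$-pair in common. Weak duality now takes the following form.

\begin{lemma}\label{lem:dual}
Give non-negative weights to the pairs in $[N]\setminus\{c\}$. The number of members through $c$ whose $c$-pairs have total weight at least $1$ is at most the sum of all the weights.\qed
\end{lemma}

\subsection{Example: the number of progressions}
The next bound is known from~\cite{ss,szabo}.

\begin{lemma}\label{lem:ap}
At most $\frac{\pi^2}{24}N^2+O(N\log N)$ members are progressions.
\end{lemma}
\begin{proof}
At most one member is a singleton. The members that are progressions of difference $e$ pairwise intersect. So they lie in one residue class modulo $e$ and have a common point, and there are at most $(N/e+2)^2/4$ of them. Now sum over $e<N$.
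\end{proof}

\subsection{Example: coprime pairs}
A progression through $c$ prevents every pair inside it from being a $c$-pair of another member. To avoid counting a pair twice, we will sort pairs by $\gcd(u-c,v-c)$ and use the following standard estimate.

\begin{lemma}\label{lem:coprime}
Let $\sigma\ge2$. Let $\Omega\subset\mathbb R^2$ lie in an axis-parallel square of side $\sigma$ and be bounded by $O(1)$ monotone curves. Let $\Lambda$ be the set of integer points $(u,v)\in\Omega$ with $uv(u-v)\ne0$, and suppose that $\gcd(u,v)\le\sigma$ on $\Lambda$. Then $\frac6{\pi^2}\area(\Omega)+O(\sigma\log\sigma)$ points of $\Lambda$ have coprime coordinates.
\end{lemma}
\begin{proof}
For $k\le\sigma$, the number of points of $\Lambda$ with both coordinates divisible by $k$ is $\area(\Omega)/k^2+O(\sigma/k)$. Multiply by the M\"obius function $\mu(k)$ and sum. Extending the main term to all $k$ costs $O(\sigma)$.
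\end{proof}

\section{Main results}\label{sec:results}

\subsection{The conjectures of Szab\'o and Yang}\label{sub:history}

The following is Problem \#272 in Bloom's list of Erd\H{o}s problems~\cite{bloom}.

\begin{problem}[\cite{eg,ss}]
Determine $t(N)$.
\end{problem}

The variant that allows empty intersections was solved by Graham, Simonovits and S\'os~\cite{gss}. Erd\H{o}s and Graham~\cite{eg} asked whether $t(N)$ is attained by the progressions through a fixed point, of which there are about $\frac{\pi^2}{24}N^2$. Simonovits and S\'os~\cite{ss} noticed that the $\binom N2+1$ sets of size at most three through a fixed point do better, and conjectured that these are optimal. They proved $t(N)\le(\frac{\pi^2}{24}+\frac12+o(1))N^2$.

Szab\'o~\cite{szabo} refuted their conjecture as follows. Start with the sets of size at most three through $c=\lceil N/2\rceil$. For each positive integer $d\le(N-1)/4$, add the progression $\{c-2d,c-d,c,c+d,c+2d\}$ and its two four-term subprogressions. Then remove $\{c-2d,c,c+d\}$ and $\{c-d,c,c+2d\}$, the only irregular triples through $c$ that it contains. The resulting family is admissible, so
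\begin{equation}\label{eq:lower}
t(N)\ge\binom N2+\left\lfloor\frac{N-1}4\right\rfloor+1.
\end{equation}
He also proved $t(N)=N^2/2+O(N^{5/3}\log^3N)$, which is the best published upper bound that we know of, and put forward two conjectures.

\begin{conjecture}[Szab\'o~\cite{szabo}]\label{conj:szabo}
We have $t(N)=\binom N2+O(N)$. Moreover, the members of any admissible family of size $t(N)$ have a common point.
\end{conjecture}

Recently Yang~\cite{yang} computed $t(N)$ for small $N$, sharpened the first of these, and proved the sharpened form for families with a common point.

\begin{conjecture}[Yang~\cite{yang}]\label{conj:yang}
Equality holds in~\eqref{eq:lower}.
\end{conjecture}

\begin{theorem}[Yang~\cite{yang}]\label{thm:yang}
An admissible family with a common point has at most $\binom N2+\lfloor\frac{N-1}4\rfloor+1$ members.
\end{theorem}

What remains is the program of Section~\ref{sec:basics} with the additional constraints $\sum_{A\not\ni c}x_A\ge1$ for all $c\in[N]$. Its value is at least $\binom N2+1$ for $N\ge3$: in the family of Simonovits and S\'os, replace $\{c\}$ by $[N]\setminus\{c\}$. We show that it is not much larger.

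\begin{theorem}\label{thm:nostar}
An admissible family of subsets of $[N]$ without a common point has at most $\binom N2+o(N)$ members.
\end{theorem}

Together with~\eqref{eq:lower} and Theorem~\ref{thm:yang}, this gives our main result at once.

\begin{theorem}\label{thm:main}
There is an $N_0$ such that for all $N\ge N_0$,
$$t(N)=\binom N2+\left\lfloor\frac{N-1}4\right\rfloor+1,$$
and the members of every admissible family of this size have a common point.
\end{theorem}

Thus the first part of Conjecture~\ref{conj:szabo} is true. Its second part and Conjecture~\ref{conj:yang} are true for $N\ge N_0$; we do not prove them for smaller $N$.

The division of a family into progressions, large irregular sets and small irregular sets comes from~\cite{ss,szabo}. The steps that go beyond this earlier work are the stability statement in Section~\ref{sub:centre} and the count with error $o(N)$ in Section~\ref{sub:avoid}.

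\subsection{Families with a common point}\label{sub:star}

We will need the bookkeeping behind Theorem~\ref{thm:yang}, so we include a proof. The two lemmas of this subsection are in substance Yang's~\cite{yang}.

\begin{lemma}\label{lem:one}
If $A$ is irregular and $c\in A$, then $p_c(A)\ge1$.
\end{lemma}
\begin{proof}
Translate so that $c=0$, and suppose $p_0(A)=0$. Choose $u\in A\setminus\{0\}$ with $d=|u|$ minimal. For any other $v\in A\setminus\{0\}$, the progression $\hull{0,u,v}$ lies in $A$. Its difference divides $d$, and by minimality it equals $d$. So $A$ is a union of progressions of difference $d$ through $0$, and hence is a progression.
\end{proof}

Fix a point $c\in[N]$, which need not lie in every member, and translate so that $c=0$. A pair $\{u,v\}$ of non-zero points is \emph{straight} if $\{0,u,v\}$ is a progression, and \emph{bent} otherwise. Let $\A_d$ be the set of members through $0$ that are progressions of difference $d$ with at least four terms. Let $\cP_d$ be the set of bent pairs with greatest common divisor $d$ that lie in a member of $\A_d$. Call $d$ \emph{full} if some member of $\A_d$ contains both $-2d$ and $2d$.

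\begin{lemma}\label{lem:defect}
We have $|\A_d|\le|\cP_d|+1$. If $d$ is not full, then $|\A_d|\le|\cP_d|$.
\end{lemma}
\begin{proof}
By scaling we may take $d=1$. The members of $\A_1$ are intervals $[-i,j]$ with $i,j\ge0$ and $i+j\ge3$. Let $L$ and $R$ be the largest values of $i$ and $j$ that occur.

If $i,j\ge1$ are coprime, we match $[-i,j]$ with the pair $\{-i,j\}\in\cP_1$. At most $\max\{R-2,0\}$ members have $i=0$, while $\cP_1$ contains $\sum_{j=3}^R\varphi(j)$ pairs of positive numbers. The same holds on the negative side. If $1$ is not full, there are no other members and we are done.

Otherwise $L,R\ge2$. Put $h(n)=\sum_p\lfloor n/p\rfloor^2$, where $p$ runs over the primes. The number of members with $i,j\ge1$ and $\gcd(i,j)>1$ is at most
$$\sum_p\left\lfloor\frac Lp\right\rfloor\left\lfloor\frac Rp\right\rfloor-\left\lfloor\frac L6\right\rfloor\left\lfloor\frac R6\right\rfloor\le\frac{h(L)+h(R)}2-\left\lfloor\frac L6\right\rfloor\left\lfloor\frac R6\right\rfloor.$$
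Therefore
$$|\A_1|-|\cP_1|\le\delta(L)+\delta(R)-\left\lfloor\frac L6\right\rfloor\left\lfloor\frac R6\right\rfloor,\qquad\text{where }\delta(n)=\frac{h(n)}2+n-2-\sum_{j=3}^n\varphi(j).$$
The values of $\delta(2),\ldots,\delta(6)$ are $\frac12,0,\frac12,-2,1$. It suffices to show $\delta(n)\le\frac12$ for $n\ge7$, since the right-hand side is then always less than $2$.

Counting coprime pairs in $[n]^2$ gives $3+2\sum_{j=3}^n\varphi(j)\ge n^2-h(n)$. So it is enough that $h(n)\le n^2/2-n+1$. For $n\ge20$ this follows from $\sum_pp^{-2}<0.4523$. For $n=7,\ldots,19$ it follows from the values
$$h(n)=15,\,22,\,27,\,39,\,40,\,58,\,59,\,75,\,89,\,104,\,105,\,133,\,134.\qedhere$$
\end{proof}

Let $\F_0$ be the set of members through $0$, and let $\cR$ be the set of irregular ones among them. At most $N$ members of $\F_0$ have fewer than three elements, so
\begin{equation}\label{eq:star}
|\F_0|\le N+\#\{\text{straight pairs}\}+|\cR|+\sum_d|\A_d|.
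\end{equation}
A $0$-pair of a member is bent, and by~\eqref{eq:own} it lies in no $\cP_d$. Give weight $1$ to each bent pair outside $\bigcup_d\cP_d$ and apply Lemmas~\ref{lem:dual}, \ref{lem:one} and~\ref{lem:defect}. The sets $\cP_d$ are disjoint and $N+\binom{N-1}2=\binom N2+1$, so we get
\begin{equation}\label{eq:star2}
|\F_0|\le\binom N2+1+\#\{d:d\text{ is full}\}.
\end{equation}
A full $d$ satisfies $4d\le N-1$. This proves Theorem~\ref{thm:yang}.

\subsection{Irregular members}\label{sub:irregular}

We begin with small sets. Fix $K\ge3$ and a point $c$. Say that $u,v\ne c$ are \emph{linked} if $|\hull{c,u,v}|\le K$. A set $A\ni c$ with $3\le|A|\le K$ is \emph{degenerate} if the links form a connected graph on $A\setminus\{c\}$.

\begin{lemma}\label{lem:small}
Each point $y\ne c$ lies in at most $(3K^3)^K$ degenerate sets. If $c\in A$, $3\le|A|\le K$ and $A$ is not degenerate, then every point of $A\setminus\{c\}$ lies in a $c$-pair of $A$. If in addition $|A|\ge4$, then $p_c(A)\ge2$.
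\end{lemma}
\begin{proof}
If $u$ and $v$ are linked, then $(v-c)/(u-c)=j/i$ with $1\le i,|j|\le K$. So each point is linked to at most $2K^2$ others. A degenerate set can be built from $\{c,y\}$ in fewer than $K$ steps, and at each step we either stop or add one of at most $2K^3$ points. For the remaining claims, note that two points in different components of the graph form a $c$-pair.
\end{proof}

Large sets have many more $c$-pairs. Let $\df(A)$ be the smallest number of points whose removal from $A$ leaves a progression.

\begin{lemma}\label{lem:many}
There is an $a_0$ such that if $|A|=a\ge a_0$ and $c\in A$, then $p_c(A)\ge a^{2/5}\df(A)$.
\end{lemma}
\begin{proof}
Take $c=0$. Let $M$ be the largest integer such that $g,2g,\ldots,Mg\in A$ for some integer $g\ne0$. Fix such a $g$; by reflection we may assume $g>0$. If $\{u,v\}\subseteq A\setminus\{0\}$ is not a $0$-pair, then $\hull{0,u,v}\subseteq A$, and so
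\begin{equation}\label{eq:M}
|u|,|v|\le M\gcd(u,v).
\end{equation}
For each $u$, at most $2M^2$ values of $v$ satisfy~\eqref{eq:M}. If $M\le\sqrt a/2$, it follows that $p_0(A)\ge\frac12(a-1)(\frac a2-2)\ge a^{7/5}$, which is enough. So assume $M>\sqrt a/2$.

Let $P\subseteq A$ be the maximal progression of difference $g$ through $0$. Take $z\in A\setminus P$ and put $g_0=\gcd(z,g)$. Suppose that $q\in(M/2,M]$ is a prime for which $\{z,qg\}$ is not a $0$-pair. Note that $\gcd(z,qg)$ is $g_0$ or $qg_0$.

In the first case~\eqref{eq:M} gives $g/g_0\le M/q<2$. Then $g_0=g$, and $\hull{0,z,qg}\subseteq A$ forces $z\in P$, a contradiction. So we are in the second case, where $q$ divides $|z|/g_0$, and $|z|/g_0\le M^2$ by~\eqref{eq:M}. For $M\ge8$, a positive integer that is at most $M^2$ has at most two prime factors exceeding $M/2$.

Hence $\{z,qg\}$ is a $0$-pair for all but at most two primes $q\in(M/2,M]$. By the prime number theorem this gives at least $a^{2/5}$ pairs for each $z$, and there are at least $\df(A)$ choices of $z$.
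\end{proof}

\begin{proposition}\label{prop:large}
For all sufficiently large $K$, the number of irregular members with more than $K$ elements is $O(K^{-1/15}N^2)$, with an absolute implied constant.
\end{proposition}
\begin{proof}
Consider first those of these members that satisfy $\df(A)>|A|^{2/3}$, and let $B$ be a smallest one. Each of them contains some $c\in B$, and then has at least $|B|^{16/15}$ $c$-pairs by Lemma~\ref{lem:many}. By Lemma~\ref{lem:dual} their number is at most $|B|\cdot N^2/|B|^{16/15}\le K^{-1/15}N^2$.

In each remaining member $A$ choose a largest progression $P(A)$. Call the points of the non-empty set $A\setminus P(A)$ \emph{outliers}. We sort these members into classes according to the difference $d$ of $P(A)$ and the number $s=2^iK$ with $s\le|A|<2s$.

Fix a class and put $r=\lfloor(2s)^{2/3}\rfloor$. Each $A$ in the class has at most $r$ outliers. As $K$ is large, $|P(A)|\ge s/2+r+1\ge2r+3$. In particular $d\le2N/s$.

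We claim that $A$ owns $T\cup\{z\}$ whenever $z$ is an outlier and $T$ consists of $r+2$ consecutive terms of $P(A)$. Indeed, suppose $\hull{T\cup\{z\}}\subseteq A$. If this progression has difference $d$, it extends $P(A)$. If it has smaller difference, it contains at least $r+1$ outliers. Both are impossible. By~\eqref{eq:own}, the claim has two consequences for every point $x$.
\begin{itemize}
\item At most $2N/s$ members of the class have $x$ as an outlier. Each has at least $s/2$ choices of $T$, and there are at most $N$ possible sets $T$ in all.
\item At most $2N$ members of the class have $x\in P(A)$. We can take $T$ to begin or end at $x$, and there are at most $N$ choices of $z$.
\end{itemize}

Choose $B$ in the class with $|P(B)|$ minimal. Every $A$ in the class meets $B$. So either $B$ contains an outlier of $A$, or $P(A)$ contains an outlier of $B$, or $P(A)$ meets $P(B)$ and hence contains one of its two endpoints. The class therefore has at most $2s\cdot2N/s+(r+2)\cdot2N=O(s^{2/3}N)$ members. Summing over $d\le2N/s$ and over $s$ gives $O(K^{-1/3}N^2)$.
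\end{proof}

\subsection{Finding the centre}\label{sub:centre}

\begin{proposition}\label{prop:centre}
Let $\varepsilon>0$ and let $N$ be sufficiently large. If $|\F|\ge\binom N2$, then there is a point $c$ such that every member avoiding $c$ has at least $(1-\varepsilon)N$ elements.
\end{proposition}

We first deal with the numerical part of the proof. Put $\psi(\lambda)=\int_\lambda^1\min\{s,1-s\}\,ds$ for $0\le\lambda\le1$, and $\psi(\lambda)=0$ for $\lambda>1$. Thus $\psi(\lambda)=\frac14-\frac12\lambda^2$ on $[0,\frac12]$ and $\psi(\lambda)=\frac12(1-\lambda)^2$ on $[\frac12,1]$. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:numbers}
Let $0\le m\le1$. Put $z=\frac12(1-m)^2$, and $f_e=\psi(em)/e^2$ for integers $e\ge1$.
\begin{enumerate}
\item We have $f_1=z-(\frac12-m)_+^2$ and $\sum_{e\ge2}f_e\le0.96\,(\frac12-m)_+^2$.
\item Let $d\in\{2,3,\ldots\}\cup\{\infty\}$ and $\kappa=\frac{\pi^2}{12}(1-d^{-2})$. Then $\sum_{e\ge d}f_e\le(0.99-\kappa)z$.
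\end{enumerate}
\end{lemma}
\begin{proof}
(1) The formula for $f_1$ is immediate, and so is the case $m\ge\frac12$. Let $m<\frac12$ and $e\ge2$. If $em\le\frac12$, then
$$e^2\left(\tfrac12-m\right)^2-(e^2-2)\psi(em)=\tfrac12(e^2m-1)^2\ge0.$$
For $em\ge\frac12$ the ratio $\psi(em)/(\frac12-m)^2$ is non-increasing in $m$. So $f_e\le(\frac12-m)^2/(e^2-2)$ in all cases, and $\sum_{e\ge2}1/(e^2-2)<0.96$.

(2) For $m\le\frac14$ we have $\frac47z-\psi(2m)=\frac17(4m-\frac12)^2\ge0$, and for $\frac14\le m<1$ the ratio $\psi(2m)/z$ is non-increasing. Hence $f_e\le\frac47z/e^2$ for all $e\ge2$. Finally, $\kappa+\frac47\sum_{e\ge d}e^{-2}$ is less than $0.617+0.369$ for $d=2$, less than $0.732+0.226$ for $d=3$, and less than $0.823+0.163$ for $d\ge4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:centre}]
Suppose that there are counterexamples for arbitrarily large $N$. All asymptotic notation refers to such a sequence. Put $K=\lfloor\log\log N\rfloor$, so that $(3K^3)^K=N^{o(1)}$. Call a member \emph{small} if it is irregular and has at most $K$ elements.

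\smallskip\noindent\emph{Step 1: the small members.}
By Lemma~\ref{lem:ap} and Proposition~\ref{prop:large}, there are at least $(\frac12-\frac{\pi^2}{24}-o(1))N^2\ge N^2/12$ small members. They all meet any one of them, so some point $c$ lies in at least $N^2/(12K)$ of them. By Lemma~\ref{lem:small} and~\eqref{eq:own}, for each $y\ne c$ at most $N+N^{o(1)}\le2N$ small members contain both $c$ and $y$. A member avoiding $c$ therefore has at least $N/(24K)>K$ elements. In particular, all small members contain $c$.

Let $\cS$ be the set of small members that are not degenerate. By Lemma~\ref{lem:small} and Proposition~\ref{prop:large}, all but $o(N^2)$ irregular members lie in $\cS$.

Let $B$ be a smallest member avoiding $c$, and write $|B|=mN$. By assumption $B$ exists and $m<1-\varepsilon$. Define $z$ and $f_e$ as in Lemma~\ref{lem:numbers}, and note that $z\ge\varepsilon^2/2$.

Call a pair in $[N]\setminus\{c\}$ \emph{covered} if it lies in a member that is a progression through $c$. Let $\beta N^2$ be the number of covered pairs. Each $A\in\cS$ meets $B$, so it has a $c$-pair meeting $B$, and this pair is not covered. By Lemma~\ref{lem:dual},
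\begin{equation}\label{eq:S}
|\cS|\le\left(\tfrac12-\max\{z,\beta\}+o(1)\right)N^2.
\end{equation}

Now consider the members that are progressions with at least two terms. Suppose that $n_{\rm in}$ of them contain $c$ and $n_{\rm out}$ do not. Their convex hulls pairwise intersect, so they share an integer point $w$. After reflecting if necessary we have $c\le w$. Put $\theta=c/w$.

The members of difference $e$, if there are any, lie in one residue class modulo $e$. Call $e$ \emph{foreign} if this class does not contain $c$. Let $d\ge2$ be the smallest foreign difference, with $d=\infty$ if there is none, and define $\kappa$ as in Lemma~\ref{lem:numbers}.

\smallskip\noindent\emph{Step 2: progressions through $c$.}
Let $e$ be the difference of such a member. If $d$ is finite then $d\nmid e$, since otherwise this member would miss the members of difference $d$. Let $\Omega_e$ be the set of real points $(u,v)$ with $u<v$ such that $[u,v]$ lies in the convex hull of a member of difference $e$ through $c$. Let $\alpha_e$ be the area of the part of $\Omega_e$ where $u\le c$ and $v\ge w$. Recording endpoints shows that there are at most $\alpha_e/e^2+O(N/e)$ such members.

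Let $[c-\ell,w+s]$ be the union of their convex hulls, and put $b=w-c$. Then $\alpha_e\le\ell s$. The set $\Omega_e$ also contains the regions $\{c-\ell\le u<v\le w\}$ and $\{c<u<v,\ w<v\le w+s\}$. Hence
$$\area(\Omega_e)\ge\alpha_e+\tfrac12(\ell+b)^2+\tfrac12s^2+bs\ge\alpha_e+(\ell+2b)s\ge2\alpha_e+2bs.$$
Since $\theta b=(1-\theta)c\ge(1-\theta)\ell$, we obtain $\theta\area(\Omega_e)\ge2\alpha_e$.

An integer point $(u,v)\in\Omega_e$ with $u,v\ne c$ gives a covered pair whenever $g=\gcd(u-c,v-c)$ is a multiple of $e$. We use only the values $g=ed^j$ with $j\ge0$, or only $g=e$ if $d=\infty$. As $d\nmid e$, no $g$ is used for two different $e$. For each such $g\le N$, Lemma~\ref{lem:coprime} gives $\frac6{\pi^2}\area(\Omega_e)/g^2+O(\frac Ng\log N)$ pairs. Summing, we get
$$\beta N^2\ge\frac6{\pi^2(1-d^{-2})}\sum_e\frac{\area(\Omega_e)}{e^2}-O(N\log^2N).$$
Consequently
\begin{equation}\label{eq:in}
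n_{\rm in}\le(\theta\kappa\beta+o(1))N^2.
\end{equation}

\smallskip\noindent\emph{Step 3: progressions avoiding $c$.}
These have at least $mN$ terms. The number of those with difference $e$ is therefore at most $\area(\Gamma_e)/e^2+O(N/e)$, where
$$\Gamma_e=\{(x,y):0\le x\le w\le y\le N,\ y-x\ge emN\}.$$
For a given value of $y-x=sN$, the range of $x$ has length at most $\min\{s,1-s\}N$. So $\area(\Gamma_e)\le\psi(em)N^2$.

If $e$ is not foreign, then all these progressions begin to the right of $c$, and we may restrict $\Gamma_e$ to $x\ge c$. The vertical sections of $\Gamma_e$ shrink as $x$ grows, so at most a fraction $1-\theta$ of the area remains. By Lemma~\ref{lem:numbers},
\begin{equation}\label{eq:out}
\begin{split}
\frac{n_{\rm out}}{N^2}&\le(1-\theta)\sum_{e\ge1}f_e+\theta\sum_{e\ge d}f_e+o(1)\\
&\le(1-\theta)\left(z-0.04\left(\tfrac12-m\right)_+^2\right)+\theta(0.99-\kappa)z+o(1).
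\end{split}
\end{equation}

\smallskip\noindent\emph{Step 4: adding up.}
The sum of~\eqref{eq:S}, \eqref{eq:in} and~\eqref{eq:out} yields
$$\frac{|\F|}{N^2}\le\frac12-0.01\,\theta z-0.04\,(1-\theta)\left(\tfrac12-m\right)_+^2+o(1).$$
As $|\F|\ge\binom N2$ and $z\ge\varepsilon^2/2$, we must have $\theta=o(1)$ and $m\ge\frac12-o(1)$. Then $n_{\rm in}=o(N^2)$ and $\sum_{e\ge2}f_e=o(1)$. So all but $o(N^2)$ of the members outside $\cS$ are intervals avoiding $c$. By~\eqref{eq:S} there are at least $(z-o(1))N^2$ of them. But $[N]$ contains only $(z+o(1))N^2$ intervals with at least $mN$ points. Hence all but $o(N^2)$ of these intervals are members avoiding $c$.

To exclude this last case we change the weights. Call a pair \emph{blocked} if it is disjoint from some member avoiding $c$. Fix a small $\eta>0$, and let $u<v$. If one of $u$, $v-u$ and $N-v$ exceeds $(m+\eta)N$, then $\{u,v\}$ misses at least $(\eta^2/2-o(1))N^2$ of the above intervals, and so it is blocked. For large $N$ the three conditions are mutually exclusive. Letting $\eta\to0$ shows that at least $(3z-o(1))N^2$ pairs are blocked.

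Give weight $\frac12$ to the blocked pairs and weight $1$ to the rest. The $c$-pair of a triple in $\cS$ is not blocked, and every other set in $\cS$ has at least two $c$-pairs. By Lemma~\ref{lem:dual},
$$|\F|\le|\cS|+(z+o(1))N^2\le\left(\tfrac12-\tfrac32z+z+o(1)\right)N^2<\binom N2,$$
a contradiction.
\end{proof}

\subsection{Members that avoid the centre}\label{sub:avoid}

\begin{proposition}\label{prop:avoid}
Let $0<\varepsilon\le1/100$ and let $N$ be sufficiently large. Suppose that some member avoids $c$, and that every such member has at least $(1-\varepsilon)N$ elements. Then $|\F|\le\binom N2+7\varepsilon N+O(1)$.
\end{proposition}
\begin{proof}
Translate so that $c=0$, and use the notation of Section~\ref{sub:star}. Let $\B$ be the set of members avoiding $0$, and let $\I$ be the set of intervals in $\B$. All implied constants below are absolute.

Fix $B\in\B$. If $d$ is full, then $B$ cannot contain all of $-d$, $d$ and $2d$, because $0\in\hull{-d,d,2d}$. So at most $3\varepsilon N$ values of $d$ are full.

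Next we show that $|\B\setminus\I|\le4\varepsilon N+2$. We may assume $|\B|\ge2$. Any two sets in $\B$ meet in a progression with at least $(1-2\varepsilon)N$ terms. This must be an interval, and it contains the set $H$ obtained by removing $\lceil2\varepsilon N\rceil$ points from each end of the ground set. If $B'\in\B\setminus\I$, then $B'$ has a point outside its maximal subinterval containing $H$. This point lies outside $H$ and in no other set of $\B$, which proves the claim.

If $\I$ is empty, we are now done by~\eqref{eq:star2}. Otherwise $0$ is within $\varepsilon N$ of an end of the ground set. By reflection we may assume that it is the left end, so the sets in $\I$ consist of positive numbers. Let $n$ be the right end of the ground set. Let $I$ be the largest left endpoint, and $n-J$ the smallest right endpoint, of a set in $\I$. Then $I,J\le\varepsilon N$, and every set in $\I$ contains $W=[I,n-J]$.

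Call a bent pair \emph{lost} if it consists of two coprime positive numbers and is disjoint from some set in $\I$. Let $\cQ$ consist of the lost pairs and the pairs in $\cP_1$. We will use $\cQ$ to pay for both $\A_1$ and $\I$.

\smallskip\noindent\emph{Step 1: the irregular members.}
Give weight $1/100$ to the pairs in $\cQ$, weight $1$ to the bent pairs outside $\cQ\cup\bigcup_d\cP_d$, and weight $0$ to all other pairs. We claim that the $0$-pairs of $A\in\cR$ have total weight at least $1$, with $O(I+J)$ exceptions.

Let $A$ be an exception. Then all its $0$-pairs are lost, and there are fewer than $100$ of them. By Lemma~\ref{lem:many} we have $|A|\le K$ for an absolute constant $K$.

Suppose that $A$ misses $W$. Since $A$ meets every set in $\I$, it has a largest element $u$ in $[1,I-1]$ and a smallest element $v$ in $[n-J+1,n]$. Every set in $\I$ contains $u$ or $v$, so $\{u,v\}$ is not lost. The progression $\hull{0,u,v}$ has difference at most $u<|W|$, so it meets $W$. Thus $\{u,v\}$ is a $0$-pair, a contradiction.

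So $A$ meets $W$. No pair meeting $W$ is lost, so $A$ is degenerate by Lemma~\ref{lem:small}. By Lemma~\ref{lem:one} it contains a lost pair, and hence one of the fewer than $I+J$ positive points outside $W$. Lemma~\ref{lem:small} now gives the claim.

We bound $|\cR|$ by Lemma~\ref{lem:dual} and $|\A_d|$ for $d\ge2$ by Lemma~\ref{lem:defect}, and substitute in~\eqref{eq:star}. Writing $T=|\A_1|+|\I|$, we obtain
\begin{equation}\label{eq:last}
|\F|\le\binom N2+7\varepsilon N+T-0.99\,|\cQ|+O(I+J).
\end{equation}

\smallskip\noindent\emph{Step 2: the size of $\cQ$.}
Every set in $\A_1$ meets all the sets in $\I$, so it contains $[0,I]$. Let $[-\ell,\rho]$ be the union of $[0,I]$ and the sets in $\A_1$. Then $\ell\le\varepsilon N$ and
\begin{equation}\label{eq:T}
T\le(\ell+1)(\rho-I+1)+I(J+1).
\end{equation}
If $\rho>N/2$, then the coprime pairs in $[1,\rho]$ already give $|\cQ|\ge0.07N^2$, while $T\le0.02N^2$. In this case we are done by~\eqref{eq:last}.

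So assume $\rho\le N/2$. Put $\sigma=\ell+\rho+J+1$ and $S=\frac12(\ell^2+\rho^2+J^2)$. Consider the following five disjoint regions of real points $(u,v)$:
\begin{itemize}
\item the three triangles $-\ell<u<v<0$, $0<u<v<\rho$ and $n-J<u<v<n$, of total area $S$;
\item the points with $u<0<v$ such that $[u,v]$ lies in the convex hull of a set in $\A_1$, of area at least $|\A_1|-O(\sigma)$;
\item the points with $0<u<x$ and $y<v<n$ for some $[x,y]\in\I$, of area at least $|\I|-O(\sigma)$.
\end{itemize}
The last two estimates follow by attaching a unit square to the pair of endpoints of each interval.

Only three coprime pairs are straight. Every other coprime pair in these regions is lost or lies in $\cP_1$. Each region fits in a square of side $\sigma$. Its integer points have $|u|\le\sigma$ or $v-u\le\sigma$, so Lemma~\ref{lem:coprime} applies and gives
$$|\cQ|\ge\frac6{\pi^2}(T+S)-O(\sigma\log\sigma).$$
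Moreover, \eqref{eq:T} implies
$$T\le\tfrac12\left(\ell^2+(\rho-I)^2+I^2+J^2\right)+O(\sigma)\le S+O(\sigma).$$
Since $0.99\cdot6/\pi^2>0.6$, we conclude that
$$T-0.99\,|\cQ|+O(I+J)\le0.4\,T-0.6\,S+O(\sigma\log\sigma)\le-0.2\,S+O(\sigma\log\sigma).$$
As $S\ge(\sigma-1)^2/6$, the right-hand side is bounded above by an absolute constant. Together with~\eqref{eq:last}, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nostar}]
Fix $0<\varepsilon\le1/100$ and let $N$ be large. Suppose that $\F$ has no common point and that $|\F|\ge\binom N2$. Let $c$ be the point given by Proposition~\ref{prop:centre}. Some member avoids $c$, so Proposition~\ref{prop:avoid} gives $|\F|\le\binom N2+8\varepsilon N$.
\end{proof}

\section{Concluding remarks}

Inequality~\eqref{eq:star2} also locates the common point $c$ of an optimal family. A full $d$ satisfies $2d\le\min\{c-1,N-c\}$, and so $|c-\frac{N+1}2|\le\frac32$.

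We have made no attempt to estimate $N_0$. The value our argument gives is far beyond the reach of a solver, so Conjecture~\ref{conj:yang} for every $N$ will need a further idea. It would also be interesting to know whether the term $o(N)$ in Theorem~\ref{thm:nostar} can be replaced by a constant.

\begin{thebibliography}{9}

\bibitem{bloom} T.~F. Bloom, \emph{Erd\H{o}s Problem \#272}, \url{https://www.erdosproblems.com/272}.

\bibitem{eg} P.~Erd\H{o}s and R.~L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{gss} R.~L. Graham, M.~Simonovits, and V.~T. S\'os, \emph{A note on the intersection properties of subsets of integers}, J. Combin. Theory Ser. A \textbf{28} (1980), 106--110.

\bibitem{ss} M.~Simonovits and V.~T. S\'os, \emph{Intersection properties of subsets of integers}, European J. Combin. \textbf{2} (1981), 363--372.

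\bibitem{szabo} T.~Szab\'o, \emph{Intersection properties of subsets of integers}, European J. Combin. \textbf{20} (1999), 429--444.

\bibitem{wagner} A.~Z. Wagner, \emph{Refuting conjectures in extremal combinatorics via linear programming}, J. Combin. Theory Ser. A \textbf{169} (2020), 105130.

\bibitem{yang} Z.~Yang, \emph{Exact values and exact upper bounds for families of integers with arithmetic progression intersections (Erd\H{o}s Problem \#272)}, arXiv:2607.23004 (2026).

\end{thebibliography}

\end{document}
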